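\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\stm}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\title{On the classical cost of following a quench in a strongly correlated 1D Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider soft-core bosons on a chain of $M$ sites, released from a Fock state with at most $\nu$ particles per site. We prove that the state at time $t$ lies within $\epsilon$ of a matrix product state of bond dimension $\exp O(\nu Jt+\sqrt{\ln(1+\nu)\ln(M/\epsilon)})$, uniformly in the interaction and the trap, and we give a deterministic algorithm that computes it. No occupation cutoff is assumed. For driven chains with general on-site terms the exponent is optimal up to a constant factor, simultaneously in time, density, length and accuracy.
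\end{abstract}

\maketitle

Quenches in optical lattices are a standard setting for asking how far a classical computer can follow a quantum experiment. Trotzky et al.\ \cite{Trotzky} released a one-dimensional Bose gas from a density wave and argued that the experiment outlasts methods based on matrix product states (MPS). Schmitteckert \cite{PS} answered with a time-dependent DMRG calculation for one of their parameter sets, and Secular \cite{Secular} later revisited the experiment numerically. Such calculations are validated by raising the bond dimension $\chi$ and the occupation cutoff until the data stop changing. They do not establish how the cost of a guaranteed accuracy scales.

Rigorous answers exist for spin chains, starting with Osborne \cite{Osborne}. Write $L=\ln(M/\epsilon)$ and let $\widetilde O$ hide logarithms. Kuwahara, Alhambra and Anshu \cite{KAA} obtained $\ln\chi=\widetilde O(t+\sqrt{tL})$. The closest work to ours, by Mackay, Kim, Vu and Kuwahara \cite{MKVK}, improves this to $\widetilde O(t+\sqrt L)$ for static and regularly driven chains. For arbitrary driving they find an accuracy term $L^{2/3}$, which is attained with exponentially decaying interactions. These results need bounded terms and a fixed local dimension. A cutoff does not carry them over to bosons without loss: at $\nu=1$ the cutoff $n_{\max}\sim t+\sqrt L$ justified below multiplies the hopping norm by $n_{\max}$, which turns the exponent $t$ into $t^2+t\sqrt L$. For bosons themselves there are light cone bounds \cite{YL,KVS,EL}, from which Yin and Lucas \cite{YL} derived a classical simulation of local observables in one dimension.

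In this work we determine the bond dimension needed for the complete bosonic wave function. Our bound has no logarithmic loss in the exponent, does not depend on the interaction strength, and has the optimal dependence on the density.

We consider the open chain
\begin{equation}
H(s)=\sum_{x=1}^{M-1}H_x(s)+\sum_{x=1}^M f_x(n_x,s),\qquad
H_x(s)=-J_x(s)\,a^\dagger_{x+1}a_x+\text{h.c.},
\label{H}
\end{equation}
where $|J_x(s)|\le J$ and the $f_x$ are arbitrary real functions. The couplings are constant on each of $N_t$ time intervals covering $[0,t)$. We set $J=\hbar=1$. The initial state is a Fock state with occupations $n_x^0\le\nu$, where $\nu\ge1$ is an integer, and $\psi(s)$ is its exact evolution. The problem of ref.~\cite{PS} is the static case with $\nu=1$, interaction $\frac U2n(n-1)$ and a harmonic trap. For $M\ge2$ and $0<\epsilon\le1/2$ put
\[
\lambda=\ln(1+\nu),\qquad L=\ln(M/\epsilon),\qquad \Lambda=\nu t+\sqrt{\lambda L}.
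\]
The letters $c,C,C_0,\dots$ denote positive absolute constants, and $C$ may change from line to line.

\stm{Theorem 1} Let $t\ge1$.
\begin{itemize}
\item[(a)] There is an MPS $\phi$ with $\|\psi(t)-\phi\|\le\epsilon$, bond dimension at most $\e^{C\Lambda}$, and occupations at most $n_{\max}=C\nu(t+\sqrt{L/\lambda})$.
\item[(b)] Such an MPS can be computed deterministically in $MN_t\,\e^{C\Lambda}\ln(2+E)$ arithmetic operations, where $E$ bounds $|f_x(n,s)|$ for $n\le n_{\max}$.
\item[(c)] Across every bond, and for every $M$ and $\alpha>0$, the R\'enyi entanglement entropy of $\psi(t)$ obeys $S_\alpha\le C(\nu t+\lambda/\alpha)$. In particular the von Neumann entropy is at most $C\nu t$.
\end{itemize}

\stm{Theorem 2} Let $t\ge10$ and $M\ge C\Lambda$. For some Hamiltonian (\ref{H}) and some initial state as above, every MPS within $\epsilon$ of $\psi(t)$ has bond dimension at least $\e^{c\Lambda}$. A density wave in the static Bose-Hubbard chain with sufficiently large $U$ already requires $\e^{\nu t/6}$.

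\medskip
For a static chain at fixed $\nu$, with $E$ polynomial in $M$, the cost is therefore $M^{1+o(1)}$ for $t=o(\ln M)$ and inverse polynomial error. It stays polynomial for $t=O(\ln M)$, even at $\epsilon=\e^{-(\ln M)^2}$. The MPS gives the measured fraction $N_{\rm odd}/N$ of atoms on odd sites to accuracy $O(\epsilon)$.

Our construction has the following steps.
\begin{itemize}
\item We restrict the net number of bosons that have crossed each bond. This bounds the mean density on long stretches but allows single sites to be highly occupied.
\item We expand the state in continuous-time world lines \cite{PST} and use the history of one site as the bond index, in the spirit of transverse contraction \cite{Banuls}. The time of a hop is resolved only as finely as is needed to separate it from the neighboring hops. This gives an exact MPS with a countable index set.
\item We show that, up to a very small error, each block of $\ell$ sites contains a site whose history has a short description. Letting each term of an expansion choose its own cut is an idea from area law proofs \cite{AKLV}, also used in refs.~\cite{KAA,MKVK}.
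\item We cut the chain at these sites and solve the short pieces between them.
\end{itemize}

We begin with the flux through the bond $(b,b+1)$, which is $h_b=\sum_{x>b}(n_x-n_x^0)$. Fix an integer $\ell\ge t+10$ and put $q=C_1\nu\ell$, with $C_1$ a sufficiently large integer. For a set $\mathcal B$ of bonds let $P$ project on $|h_b|\le q$ for all $b\in\mathcal B$. Let $\tilde\psi$ be the state at time $t$ evolved with $PHP$.

\stm{Lemma 1} $\|\psi(t)-\tilde\psi\|\le|\mathcal B|\,\e^{-\nu\ell^2}$.

\stm{Proof} We use a weighted particle number, as in earlier transport bounds \cite{SHOE,FLS,EL}. Fix $b$, let $g(u)=\ln(1+\e^u)$, and define
\[
\varphi_x(s)=\min\{\ell,\max\{0,x-b-1+\ell\}\}+g(u_x),\qquad u_x=\ell+18(t-s)-|x-b| .
\]
Put $\xi=\exp(\sum_x\varphi_xn_x)\psi(s)$. Conjugation by this exponential leaves the on-site terms unchanged and multiplies $a_y^\dagger a_x$ by $\e^{\varphi_y-\varphi_x}$. Since $2|\langle a_y^\dagger a_x\rangle|\le\langle n_x+n_y\rangle$,
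\[
\frac{d}{ds}\|\xi\|^2\le2\sum_x\bra\xi n_x\ket\xi\Big[-18g'(u_x)+\sum_{y=x\pm1}\sinh|\varphi_y-\varphi_x|\Big].
\]
Between $x$ and a neighbor, the second term of $\varphi$ changes by at most $\min\{1,\e g'(u_x)\}$. The first term changes by at most one, and only if $|x-b|\le\ell$, where $g'(u_x)\ge1/2$. Hence $|\varphi_y-\varphi_x|\le\min\{2,(\e+2)g'(u_x)\}$. The sum over $y$ is then at most $(\e+2)\sinh(2)\,g'(u_x)<18g'(u_x)$, so $\|\xi\|$ does not increase.

At all times $\sum_x\varphi_xn_x\ge\ell\sum_{x>b}n_x$. Initially $\sum_x\varphi_xn^0_x\le\ell\sum_{x>b}n_x^0+C_0\nu\ell^2$, because $\sum_{x\in\mathbb Z}g(19\ell-|x|)\le C\ell^2$. Together with the mirror argument this gives
\begin{equation}
\|\mathbf 1[|h_b|>z]\,\psi(s)\|\le2\,\e^{C_0\nu\ell^2-\ell z}\qquad(z\ge0,\ s\le t).
\label{tail}
\end{equation}
As $N_b=n_b+n_{b+1}\le2\nu+|h_{b-1}|+|h_{b+1}|$, it follows that $\|N_b^2\psi(s)\|\le(C\nu\ell)^2$.

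Let $\Pi_b=\mathbf 1[|h_b|>q]$. The term $H_b$ changes only the flux $h_b$, so $PH(1-P)=\sum_{b\in\mathcal B}PH_b\Pi_b$. Also $\|H_b\Pi_b\psi\|^2\le\|N_b\Pi_b\psi\|^2\le\|N_b^2\psi\|\,\|\Pi_b\psi\|$. Duhamel's formula now gives
\[
\|\psi(t)-\tilde\psi\|\le\|(1-P)\psi(t)\|+\int_0^t\|PH(1-P)\psi\|\,ds\le C|\mathcal B|\,\nu\ell^2\,\e^{-(C_1-C_0)\nu\ell^2/2},
\]
which proves the lemma for large $C_1$. \hfill$\square$

\medskip
In the range of $P$, a stretch of at most $2\ell$ sites between restricted bonds or ends of the chain holds at most
\[
Q=2\nu\ell+2q
\]
bosons. It therefore has at most $\binom{Q+2\ell}{2\ell}\le\e^{C\lambda\ell}$ Fock states.

Next we expand $\tilde\psi$ in the hopping, in the interaction picture of the on-site terms. Returning from this picture is a product of single-site unitaries, which we suppress. The Dyson series converges absolutely because the total particle number is fixed. It is an integral over \emph{histories}, which are finite sets of hops, each with a bond, a direction and a time $s_a\in[0,t)$. A history is allowed if occupations stay nonnegative and the restricted fluxes stay within $q$.

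If the hop $a$ touches the site $x$, let $r_{a,x}$ be the larger of the occupations of $x$ just before and just after it. The amplitude of a hop between $x$ and $y$ depends only on its time, its direction and the occupations of these two sites. Its modulus is at most $\sqrt{r_{a,x}r_{a,y}}$. The functions $f_x$ enter only through phases, which is why our bounds do not depend on them.

The \emph{dyadic intervals} are $[0,t)$ and the half-open intervals obtained from it by repeated halving. The two halves of an interval are siblings. Two hops are \emph{adjacent} if they share a site. Let $I_a$ be the largest dyadic interval that contains $s_a$ and no other hop adjacent to $a$. The \emph{word} $\omega_x$ lists the hops touching $x$ in time order. For each it records the interval $I_a$ and one of four types: in or out, through the left or the right bond.

The words of a history have three properties.
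\begin{itemize}
\item[(i)] The intervals within a word are disjoint.
\item[(ii)] The words $\omega_x$ and $\omega_{x+1}$ agree on the hops of their common bond.
\item[(iii)] For each such hop, either $I_a=[0,t)$ or the sibling of $I_a$ contains an interval of $\omega_x$ or $\omega_{x+1}$.
\end{itemize}
Property (ii) is clear. For (i), intersecting dyadic intervals are nested, so the larger one would contain both hops. For (iii), maximality puts an adjacent hop $a'$ in the sibling, and $I_{a'}$ lies in the sibling because it is disjoint from $I_a$.

Conversely, take words that obey (i)--(iii) and choose the times $s_a\in I_a$ independently. By (i), $I_a$ contains no other adjacent hop, and by (iii) its parent does. The histories with the given words therefore form exactly the product set $\prod_aI_a$.

The order of the hops at each site is constant on this set. Thus $\omega_x$ determines the successive occupations of $x$, including the final one $n(\omega_x)$, and the successive fluxes through both bonds of $x$. In particular, being allowed is a property of single words. Integrating over the times gives the exact formula
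\begin{equation}
\tilde\psi=\sum_{\omega_1,\dots,\omega_M\ \text{allowed}}\ \prod_{x=1}^{M-1}W_x(\omega_x,\omega_{x+1})\ \ket{n(\omega_1),\dots,n(\omega_M)} .
\label{exact}
\end{equation}
Here $W_x$ vanishes unless (ii) and (iii) hold on its bond. Otherwise it is the product, over the hops $a$ on that bond, of the hop amplitude integrated over $I_a$.

We define the \emph{size} $|\omega|$ as the number of dyadic intervals that contain an interval of $\omega$. These form a binary tree whose leaves are the intervals of $\omega$. There are at most $4^j$ binary trees with $j$ nodes, and each leaf has four types. Hence at most $2\cdot16^R$ words have size at most $R$.

Let $k_x$ be the number of hops touching $x$, and let $T_x$ be the number of dyadic intervals containing at least two of them. An interval that strictly contains $I_a$ contains $a$ and a second hop at one of the two sites of $a$. Therefore
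\begin{equation}
|\omega_x|\le k_x+T_{x-1}+T_x+T_{x+1}.
\label{size}
\end{equation}

A site with $n$ bosons hops at a rate of order $n$, so specifying each hop time separately would cost $\ln n$ per hop. The next lemma shows that the tree avoids this logarithm. A \emph{path} $\gamma$ of one site consists of times $0<s_1<\dots<s_k<t$ and types for which the occupation $n(s)$ stays nonnegative. It determines $k$, $T$, the factors $r_1,\dots,r_k$ and $A=\int_0^t(n(s)+1)\,ds$. We write $\int d\gamma$ for the sum over $k$ and the types, together with the time integrals.

\stm{Lemma 2} Let $\kappa=4100$ and $Z(\gamma)=2^{(k+T)/2}\e^{-\kappa A}\prod_jr_j$. Then $\int Z\,d\gamma\le2$ for every $t$ and every initial occupation.

\stm{Proof} Put $s_0=0$. Let $m_j$ be the value of $n+1$ on $(s_{j-1},s_j)$, and let $u_j=m_j(s_j-s_{j-1})$. We first show that
\begin{equation}
T\le4A+3k+\sum_j\log_2\max\{1,1/u_j\}.
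\label{T}
\end{equation}
An interval $I$ of length $\delta$ counted by $T$ contains two consecutive times $s_{j-1},s_j$. There are three cases.

First suppose $\delta\le1/m_j$. Since also $\delta\ge u_j/m_j$, each $j$ accounts for at most $1+\log_2\max\{1,1/u_j\}$ such intervals.

Second suppose $n+1\ge1/(2\delta)$ throughout $I$. The number of such intervals is at most
\[
\int_0^t ds\sum_{\delta:\ 1/\delta\le2(n(s)+1)}\frac1\delta\le4A ,
\]
where the sum runs over dyadic lengths.

In the remaining case $n+1$ takes a value above $1/\delta$ and a value below $1/(2\delta)$ in $I$. Then $\delta<1/2$ and $I$ contains more than $1/(2\delta)$ hops. There are at most $2\delta k$ such intervals of length $\delta$, and so at most $2k$ in total. This proves (\ref{T}).

Now $r_j\le m_j$, $A\ge\sum_ju_j$ and $\kappa-2\ln2\ge4096$. Hence $Z\le\prod_j4m_j\e^{-4096u_j}(1+u_j^{-1/2})$. For fixed types we change variables from the $s_j$ to the $u_j$, which absorbs $\prod_jm_j$. Summing over the $4^k$ types gives
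\[
\int Z\,d\gamma\le\sum_{k\ge0}\Big[16\Big(\frac1{4096}+\frac{\sqrt\pi}{64}\Big)\Big]^k\le2 .
\]
\hfill$\square$

\medskip
We now combine the sites of a \emph{block} of $\ell$ consecutive sites. Its \emph{candidates} are all its sites except the first two and the last two. For a given history the block is \emph{bad} if $|\omega_x|>R$ at every candidate, where
\[
R=\lceil C_2(\nu t+\lambda\ell)\rceil
\]
and $C_2$ is sufficiently large. Whether a block is bad depends only on the hops on its $\ell-1$ internal bonds.

\stm{Lemma 3} Let $\mathcal S$ be a family of disjoint blocks, and let $\mathcal B$ contain every bond touching them. Let $\psi_{\mathcal S}$ be the contribution to $\tilde\psi$ of the histories in which all these blocks are bad. Then $\|\psi_{\mathcal S}\|\le\e^{-\lambda\ell^2|\mathcal S|}$.

\stm{Proof} Fix the hops on the internal bonds of the blocks and sum over all other hops. Between consecutive fixed hops this restores a unitary evolution, generated by the remaining terms of $PHP$.

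Number the sites of one block $1,\dots,\ell$. The fixed hops determine the paths $\gamma_x$ of the sites $2,\dots,\ell-1$, whose occupations sum to at most $Q$ at all times. The occupations of the two end sites are not determined but are at most $Q$, and we set $r_{a,x}=Q$ there. Each fixed hop then acts with norm at most $\sqrt{r_{a,x}r_{a,y}}$. Consequently $\|\psi_{\mathcal S}\|$ is at most a product over the blocks of
\[
\eta=\int_{\rm bad}\ \prod_{x=1}^{\ell}\Big(\prod_{a\text{ touching }x}r_{a,x}\Big)^{1/2},
\]
where the integral runs over the internal hops.

On the domain of integration, (\ref{size}) and the bound on the occupations give
\[
\sum_{x=2}^{\ell-1}(k_x+T_x)\ge\frac{(\ell-4)R}3,\qquad\sum_{x=2}^{\ell-1}A_x\le(Q+\ell)t .
\]
Put $Z_x=Z(\gamma_x)$ for $1<x<\ell$. At the two ends put $Z_x=Q^{k_x}$, where $k_x$ counts internal hops only. Then
\[
\eta\le2^{-(\ell-4)R/12}\,\e^{\kappa(Q+\ell)t/2}\int\Big(\prod_{x\ \rm even}Z_x\Big)^{1/2}\Big(\prod_{x\ \rm odd}Z_x\Big)^{1/2}.
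\]
We apply the Cauchy--Schwarz inequality. Every hop touches exactly one even site. After dropping the constraints that couple different even sites, the integral of the first product therefore factorizes into single-site integrals. The same holds for the odd sites. An end site contributes at most $\sum_k(2Qt)^k/k!=\e^{2Qt}$, and any other site at most $2$ by Lemma 2. Thus
\[
\eta\le2^{\ell/2-(\ell-4)R/12}\,\e^{\kappa(Q+\ell)t/2+2Qt}.
\]
Since $Q\le C\nu\ell$ and $\ell-4\ge\ell/2$, this is at most $\e^{-\lambda\ell^2}$ for large $C_2$. \hfill$\square$

\stm{Proof of Theorem 1(a)} Take $\ell=\lceil t+\sqrt{L/\lambda}\,\rceil+10$. Then $\nu t+\lambda\ell\le13\Lambda$ and $M\e^{-\lambda\ell^2}\le2^{-100}\epsilon$. Restrict the flux on all bonds, and divide the chain into blocks, leaving fewer than $\ell$ sites at the right end. Let $\phi$ be the contribution of the histories with no bad block. By inclusion and exclusion, $\phi=\sum_{\mathcal S}(-1)^{|\mathcal S|}\psi_{\mathcal S}$ with $\psi_\emptyset=\tilde\psi$. Lemmas 1 and 3 and $\lambda\le\nu$ give
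\[
\|\psi(t)-\phi\|\le M\e^{-\nu\ell^2}+(1+\e^{-\lambda\ell^2})^M-1\le\epsilon/2 .
\]

The indicator that a block is not bad equals $\sum_X(-1)^{|X|+1}\prod_{x\in X}\mathbf 1[|\omega_x|\le R]$, where $X$ runs over the nonempty sets of its candidates. We insert this into (\ref{exact}) for each block and call the chosen sites \emph{marked}. We also mark two fictitious sites $0$ and $M+1$, which carry the empty word.

Fix the marked sites and their words. The remaining sum in (\ref{exact}) is a tensor product of \emph{segment vectors}
\begin{equation}
\Phi_{xy}(\omega_x,\omega_y)=\sum_{\omega_{x+1},\dots,\omega_{y-1}}\ \prod_{z=x}^{y-1}W_z(\omega_z,\omega_{z+1})\ \ket{n(\omega_{x+1}),\dots,n(\omega_y)},
\label{seg}
\end{equation}
one for each pair $x<y$ of consecutive marked sites. The marked set meets every block exactly when no such pair skips a block, and in that case $y-x\le2\ell$. Up to an overall sign, each marked site carries a factor $-1$.

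This sum is an MPS. Directly to the right of a marked site, the bond index is its word. Inside a segment, the index consists of $x$, $y$, $\omega_x$, $\omega_y$ and the Fock state of the segment. The number of values at any bond is at most $C\ell^2\,16^{2R}\,\e^{C\lambda\ell}\le\e^{C\Lambda}$. All occupations are at most $Q\le n_{\max}$. \hfill$\square$

\stm{Proof of Theorem 1(b)} There are at most $M\chi_0$ segment vectors, with $\chi_0\le\e^{C\Lambda}$. We compute each of them from a linear differential equation.

The correspondence between words and histories turns (\ref{seg}) back into a Dyson integral over the hops between $x$ and $y$. Besides the flux restriction, the following conditions apply at $x$, and their mirror images apply at $y$. The bond $(x,x+1)$ has one hop of the prescribed direction in each interval $I_a$ that $\omega_x$ assigns to it, and no other hop. The next bond $(x+1,x+2)$ has no hop in these intervals. It has at least one hop in the sibling of $I_a$ whenever $\omega_x$ alone does not fulfill (iii) for $a$. If $y=x+1$, we check (ii) and (iii) directly and need only the first condition.

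To impose the conditions we adjoin two bits for each prescribed hop to the Fock space of the sites $x+1,\dots,y-1$. The hop may occur only during $I_a$ and only if its first bit is unset, and it sets that bit. The next bond is switched off during $I_a$, and any hop on it during the sibling interval sets the second bit. All fluxes in the segment are functions of the bits and the occupations, so we can delete the transitions that violate the flux restriction.

The occupations of $x$ and $y$ at a prescribed hop are read off from their words. The interaction picture phases are generated, up to known final factors, by diagonal energies. These are the $f_z$ for $x<z<y$ and, until a prescribed hop has occurred, minus the energy change it causes at $x$ or $y$. At time $t$ we add up the components in which all required bits are set. By construction the Dyson series of the result is (\ref{seg}).

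The system has dimension at most $2^{4R}\e^{C\lambda\ell}\le\e^{C\Lambda}$, and its generator is constant on each of $N_t+O(R)$ intervals. The diagonal part is imaginary and of size at most $C(\ell+R)E$. The off-diagonal part has absolute column sums at most $4\ell Q$, so all propagators have $1$-norm at most $\e^{4\ell Qt}$. If $\ln(1/\delta)$ is polynomial in $\nu$ and $\ell$, Taylor expansion with scaling and squaring thus gives each segment vector to accuracy $\delta$ in $N_t\e^{C\Lambda}\ln(2+E)$ operations.

It remains to show that such a $\delta$ suffices. Expand the computed MPS in the errors of the segment vectors. There are at most $(M\chi_0)^j$ choices of $j$ erroneous segments with their words. For each choice, summing over everything else leaves $j$ error vectors and at most $j+1$ exact stretches with fixed words at their ends.

Up to a sign, such a stretch is an integral over histories with two restrictions. No block strictly inside it is bad, and the internal hops of the at most two blocks containing its ends obey some further condition. We bound those hops by $Q$ each, which costs a factor $\e^{4\ell Qt}$. We treat the other blocks by inclusion and exclusion as in Lemma 3, which costs $(1+\e^{-\lambda\ell^2})^M\le2$. So every stretch has norm at most $\Gamma=2\e^{4\ell Qt}$, whatever its length.

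The total error is therefore at most $\Gamma\sum_{j\ge1}(M\chi_0\Gamma\delta)^j$. This is at most $\epsilon/2$ for $\delta=\epsilon/(4M\chi_0\Gamma^2)$. Since $L\le\lambda\ell^2$, the quantity $\ln(1/\delta)$ is polynomial in $\nu$ and $\ell$. \hfill$\square$

\stm{Proof of Theorem 1(c)} Fix a cut and any integer $\ell\ge\ell_0=\lceil t\rceil+10$. Take the single block directly to the left of the cut, restrict only the bonds touching it, and discard the histories in which it is bad. The error is at most $(\ell+2)\e^{-\lambda\ell^2}\le\e^{-\lambda\ell^2/2}$.

Sort the remaining terms of (\ref{exact}) by the first candidate $x$ with $|\omega_x|\le R$ and by its word. Each class is a product vector across $(x,x+1)$, and so has Schmidt rank at most $\e^{C\lambda\ell}$ at the cut. The total rank is at most $D_\ell=\e^{C(\nu t+\lambda\ell)}$. If fewer than $\ell$ sites lie to the left of the cut, restricting the flux through the cut gives the same bounds directly.

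By the Eckart--Young theorem, the decreasing Schmidt weights $\mu_j$ of $\psi(t)$ obey $\sum_{j>D_\ell}\mu_j\le\e^{-\lambda\ell^2}$. For $\alpha\le1/2$ it follows that
\[
\sum_j\mu_j^\alpha\le D_{\ell_0}+\sum_{\ell\ge\ell_0}D_{\ell+1}\e^{-\alpha\lambda\ell^2}\le\e^{C(\nu t+\lambda/\alpha)} .
\]
This is the claim for $\alpha\le1/2$. For larger $\alpha$ we use $S_\alpha\le S_{1/2}$ and $\lambda\le\nu t$. \hfill$\square$

\medskip
We turn to Theorem 2 and treat the two terms of $\Lambda$ separately. A vector within $\epsilon$ of $\psi(t)$ has, after normalization, squared overlap at least $1-\epsilon^2$ with it.

\stm{Proof of Theorem 2, time and density} We use entanglement growth in a free fermion chain, an obstruction to MPS known from ref.~\cite{SWVC}. Take $J_x=1$, $f_x=\frac U2n(n-1)$ and the initial state $\ket{\nu,\nu-1,\nu,\nu-1,\dots}$. As $U\to\infty$ at fixed $M$ and $t$, the evolution converges, up to a phase, to that generated by the hopping projected on $n_x\in\{\nu-1,\nu\}$. This is a free fermion chain whose one-particle Hamiltonian $H^{(1)}$ has hopping $\nu$.

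The matrix $Y=\mathrm{diag}(1,-1,1,\dots)$ anticommutes with $H^{(1)}$, so the correlation matrix at time $t$ is the projector $\frac12(1+\e^{-2\im tH^{(1)}}Y)$. Let $\zeta_i$ be the eigenvalues of its restriction to the left half of the chain. The Schmidt weights are the products with one factor $\zeta_i$ or $1-\zeta_i$ for each $i$ \cite{Peschel}. The largest is therefore at most $\exp[-\sum_i\zeta_i(1-\zeta_i)]=\exp(-\|B\|_2^2/4)$. Here $B$ is the block of $\e^{-2\im tH^{(1)}}$ connecting the two halves, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

On the infinite chain $\|B\|_2^2=\sum_{r\ge1}r\mathcal J_r(u)^2$, with Bessel functions $\mathcal J_r$ and $u=4\nu t$. The numbers $\mathcal J_r(u)^2$ form a symmetric probability distribution on $\mathbb Z$ with characteristic function $\mathcal J_0(2u\sin(\vartheta/2))$. Hence $\langle r^2\rangle=u^2/2$ and $\langle r^4\rangle=u^2/2+3u^4/8\le u^4/2$. H\"older's inequality gives $\langle|r|\rangle\ge\langle r^2\rangle^{3/2}\langle r^4\rangle^{-1/2}\ge u/2$, so $\|B\|_2^2\ge\nu t$.

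The connecting block of $(H^{(1)})^j$ has rank at most $j$, and it is the same on the finite and infinite chains for $j\le M/2-1$. Passing to the finite chain thus changes $\|B\|_2$ by at most $2\sum_{j>M/2-1}\sqrt j\,(4\nu t)^j/j!$, which is below $1/10$ for $M\ge C\nu t$. As $\nu t\ge10$, the largest Schmidt weight is strictly below $\e^{-\nu t/5}$, and this persists for large finite $U$. Therefore
\begin{equation}
\chi\ge\tfrac34\,\e^{\nu t/5}\ge\e^{\nu t/6}.
\label{low1}
\end{equation}

\stm{Proof of Theorem 2, length and accuracy} Here we store digits in the occupations and let single bosons communicate them through their arrival times.

We first show that (\ref{H}) implements, on any bond, the gate
\[
\exp\big[\im\theta\,(\ket{n-1,n'+1}\bra{n,n'}+\text{h.c.})\big]
\]
in time $\tau=\theta/\sqrt{n(n'+1)}$, to arbitrary accuracy. We call this the gate $(n,n')$. Switch on this bond only. Let $f_x(0)=f_{x+1}(0)=0$, and let the increments of $f_x$ be $-\Omega$ and those of $f_{x+1}$ be $+\Omega$, except that $f_x(n)=f_x(n-1)$ and $f_{x+1}(n'+1)=f_{x+1}(n')$. Only the desired transition conserves the on-site energy. The gate is therefore the limit $\Omega\to\infty$ with $\Omega\tau\in2\pi\mathbb Z$. Disjoint bonds can be driven simultaneously.

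Put $d=\nu+1$. A \emph{cell} is a pair of sites that starts in $\ket{\nu,\nu}$, and its state $\ket{2u,2\nu-2u}$ encodes the digit $u\in\{0,\dots,\nu\}$. With gates of angle at most $\pi/2$ we move the cell to $\ket{2\nu,0}$. We then move it step by step to $\ket{0,2\nu}$, leaving an amplitude of modulus $d^{-1/2}$ on each digit. Since $\sum_{n=1}^\nu[n(2\nu-n+1)]^{-1/2}\le2$, this takes time at most $3\pi$ for all cells in parallel.

Given an integer $m\ge1$, set $w=\lceil\ln(m+1)/\lambda\rceil\le m$ and $k=\lceil m/w\rceil$, so that $m\le kw\le2m$. A \emph{register} consists of $w$ cells and holds a $w$-digit number in base $d$. From left to right we place $k$ source sites with one boson each, $k$ registers, the cut, $k$ further registers, and $k$ empty sink sites. This uses $M_0=2k+4kw\le12m$ sites. Left registers have their most significant digit first, and right registers have it last. Sources and sinks are numbered from the right.

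After preparing the cells we run $k$ rounds. Round $j$ consists of sweeps labeled $v=0,\dots,d^w-1$, in this order. A sweep visits the bonds between source $j$ and sink $j$ from left to right. On each it applies all $d^2$ gates $(2u+1,2u')$ with $0\le u,u'\le\nu$. The exceptions are the bonds inside the cells of the $j$th left and $j$th right registers. In the cell of the $i$th most significant digit, the sweep applies only the gate $(2v_i+1,2\nu-2v_i)$, where $v_i$ is that digit of $v$. The total number of gates is $G\le kM_0d^{w+2}\le24d^{5w}$. All have angle $\theta=1/(4G)$, so the protocol ends before time $3\pi+1/4<10$. We then set $H=0$.

These gates conserve every $\lfloor n_x/2\rfloor$, and hence all register values. They only move the odd sites, which we call messengers. Consider the amplitude for all sinks to be filled at the end. Sink $j$ is never touched after round $j$. By induction, round $j$ therefore acts on exactly one messenger and must deliver it to sink $j$. The amplitude is thus a product of factors $a_j(u,u')$, where $u$ and $u'$ now denote the values of the two $j$th registers.

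We claim that $a_j(u,u')=0$ for $u>u'$. Along any path of the messenger, consider the sweeps in which it first crosses each bond. They are nondecreasing from left to right, and at a tested cell the sweep must match the digit. By induction on $i$, the sweep at the $i$th left digit is at least the number with digits $u_1\dots u_i\,0\dots0$. In the same way, the sweep at the $i$th right digit is at most the number with digits $u'_1\dots u'_i\,\nu\dots\nu$. Taking $i=w$ gives $u\le u'$.

For $u=u'$ there is at least one path with no backward hop, namely the one within sweep $u$. Let $\Delta<M_0$ be the distance from source to sink. All paths with no backward hop have the phase $\im^\Delta$ and modulus at least $\sin^\Delta\!\theta\,\cos^G\!\theta$. Any other path is determined by its first crossings, which form such a path, and by a nonempty set of further gates at which it hops. Hence
\[
|a_j(u,u)|\ge\sin^\Delta\!\theta\,\big[\cos^G\!\theta-\big((1+\theta)^G-1\big)\big]\ge\tfrac12\sin^\Delta\!\theta\ge(8G)^{-M_0}.
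\]

Put $D=d^{kw}\ge\e^{\lambda m}$. The coefficient matrix of the final state across the cut thus has a triangular $D\times D$ submatrix, whose diagonal entries have modulus at least $\beta=D^{-1}(8G)^{-kM_0}$. Its singular values are at most one and their product is at least $\beta^D$. So its singular value number $\lfloor D/2\rfloor+1$ is at least $\beta^2$, and the same is true of the corresponding Schmidt coefficient. A unit vector of Schmidt rank at most $D/2$ therefore has squared overlap at most $1-\beta^4$ with the state. From $\ln(8G)\le Cw\lambda$ and $kw\le2m$ we get $\beta^4\ge\e^{-C_3\lambda m^2}$, and we may take $C_3\ge5$.

Now choose $m=\lfloor\sqrt{L/(2C_3\lambda)}\rfloor$, and suppose first that $m\ge1$. The hypothesis on $M$ gives $M\ge12m$. We place $\mathcal N=\lfloor M/(12m)\rfloor$ independent copies of the construction on the chain and leave the other sites empty.

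Take a normalized MPS with $\chi\le D/2$ in canonical form. Its tensors on one copy form an isometry. Contracting the two outer indices with unit vectors leaves a vector of norm at most one and Schmidt rank at most $\chi$. Contracting the isometry with the state of the copy therefore gives a matrix of norm at most $(1-\beta^4)^{1/2}$. The total squared overlap is at most $\exp(-\mathcal N\beta^4)$, and
\[
\mathcal N\beta^4\ge\frac{M\e^{-L/2}}{24m}=\frac{\epsilon\,\e^{L/2}}{24m}\ge\frac{\epsilon\,2^{5m^2}}{24m}\ge\epsilon .
\]
Since $\e^{-\epsilon}<1-\epsilon^2$, no such MPS is accurate enough, and this persists for large finite $\Omega$. Thus $\ln\chi\ge\lambda m-\ln2$, which holds trivially for $m=0$ as well.

Finally, $\Lambda\le\nu t+\sqrt{2C_3}\,\lambda(m+1)\le C\max\{\nu t/6,\ \lambda m-\ln2\}$. So either this construction or the one leading to (\ref{low1}) requires $\ln\chi\ge c\Lambda$. \hfill$\square$

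\medskip
In summary, the worst-case bond dimension for a quench from a Fock state in the chains (\ref{H}) is $\exp\Theta\big(\nu Jt+\sqrt{\ln(1+\nu)\ln(M/\epsilon)}\big)$ in the range of Theorem 2, and a classical algorithm attains it. The upper bound holds for every interaction and every trap, so it covers the model of ref.~\cite{PS} at all parameters. Our constants are large and do not certify the particular bond dimensions used there. We have treated nearest-neighbor hopping only, and our lower bound on the accuracy term uses driving. Whether a static chain at $U/J\approx5$ saturates the bound remains open, as does the question raised in ref.~\cite{PS} of whether its relaxation is thermalization or dephasing.

\end{document}
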